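\documentclass[aps,preprint,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Strong Decays of $P$-wave Heavy-Strange $1^+$ States
without an Adjustable Mixing Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of $B_{s1}(5830)$ is essentially unmeasured, and its predictions range from
about $0.02$ to $1$ MeV because they depend sharply on the mixing angle of the two $1^+$
states. In this paper we remove this angle from the calculation. We treat the lower $1^+$
state as a bound state below the $D^*K$ or $B^*\bar K$ threshold and keep the $S$-wave
rescattering to all orders. We prove a sharp lower bound on the coupling of this bound
state in terms of one phase shift. The bound allows an arbitrary core and attractive forces
outside it, and it needs no effective range expansion. With the phase measured in
$D_{s1}(2536)\to D^*K$, it gives $g_{D_{s1}(2460)D^*K}\geq13.0\pm0.5$ GeV without a
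repulsive core, and $g\geq12.4\pm0.7$ GeV for any core of radius $0.5$ fm. Applying heavy
quark symmetry to the short-distance matrix elements, we obtain
$\Gamma(B_{s1}(5830)\to B^*\bar K)=44\pm11$ keV, with about $20$ keV in the $S$ wave and
$24$ keV in the $D$ wave. The error includes an estimate of the $1/m_Q$ corrections. We
also predict the relative phase of the two waves and the ratio of the two charge modes.
The deviation from ideal mixing is now an output, which we estimate as
$4^\circ$--$7^\circ$ for $D_{s1}$ and $1.5^\circ$--$2^\circ$ for $B_{s1}$.
\end{abstract}

\maketitle

\section{Introduction}

The $1^+$ heavy-strange mesons are a sensitive probe of the breaking of heavy quark spin
symmetry, and the data on them have improved considerably. The $D_{s1}(2460)$ lies about
$45$ MeV below the $D^*K$ threshold, and the $D_{s1}(2536)$, with
$\Gamma=0.92\pm0.05$ MeV, lies about $31$ MeV above it~\cite{PDG}. The Belle~\cite{Belle}
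and LHCb~\cite{LHCbD} Collaborations separated the $S$ and $D$ waves in
$D_{s1}(2536)\to D^*K$ and found a relative phase close to $43^\circ$. In 2024 the BESIII
Collaboration measured the absolute branching fraction of this decay~\cite{BES}. In the
bottom sector the masses of $B_{s1}(5830)$ and $B_{s2}^*(5840)$ are precisely
known~\cite{LHCbB,CMS}, but the listed width of $B_{s1}(5830)$ is only
$0.5\pm0.3\pm0.3$ MeV~\cite{PDG}. In 2026 the LHCb Collaboration discovered a narrow state
at $5698.9\pm1.6$ MeV, the natural candidate for $B_{s0}^*$~\cite{Bs0}. This places its
$1^+$ partner near $5747$ MeV~\cite{NZ}, well below the $B^*\bar K$ threshold.

On the theoretical side, the upper $1^+$ state has light angular momentum $j=3/2$ in the
heavy quark limit and decays in the $D$ wave only. Its $S$-wave amplitude is of order
$1/m_Q$~\cite{IW,FM}, but it matters because the energy release is small. This amplitude is
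usually described by a mixing angle $\theta=35.3^\circ+\theta_1$.
Zhang {\it et al.}~\cite{Zhang} computed it with Salpeter wavefunctions. Their
$B_{s1}(5830)$ width varies between $40$ and $412$ keV with $\theta_1$, and they selected
$412$ keV by comparison with the data. Other quark models give $98$ keV~\cite{Luo} or
$0.4$--$1$ MeV~\cite{ZZ}, and the $D$ wave alone gives about $0.02$ MeV~\cite{Col}.
Obraztsov, Bondar and Milstein recently remarked that the unknown $j=1/2$ admixture could
change this width radically~\cite{OBM}. For charm, coupled-channel quark models give a
small mixing (see, e.g., Ref.~\cite{Yang}). The effective theory analysis of the data by Yu
and Geng~\cite{YG} gives only $|\theta_1|\lesssim14.6^\circ$ or $22.0^\circ$, because the
coupling of the $j=1/2$ state to $D^*K$ is left undetermined.

A real rotation of two tree amplitudes gives a relative phase of $0$ or $\pi$, so it cannot
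describe the angular data. Achasov and Shestakov~\cite{AS} pointed out that, by Watson's
theorem~\cite{Watson}, the measured phase is the $S$-wave $D^*K$ phase shift, and they
estimated the modulus of the scattering length from it. Their observation is our starting
point. They also tried a Flatt\'e form for $D_{s1}(2460)$, which does not reach the central
value of the phase for any coupling. The coupling itself has been obtained from lattice QCD
with parametrized amplitudes~\cite{Lang,MT,Bali,GM} and from chiral models. For example,
Ref.~\cite{MT} finds $12.6$ GeV with the effective range formula and quotes about $10$ GeV
for the chiral unitary approach. Weinberg's relations~\cite{Weinberg} connect such a
coupling to scattering data, but they have range corrections~\cite{LGPW} which are not
small here.

In this paper we use the separation into an inner and an outer region that is familiar from
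$R$-matrix theory~\cite{Wigner,LT}. We obtain three results. The first is an inequality,
Eq.~(\ref{bound}), which replaces Weinberg's relation at finite range and finite momentum,
and which turns the measured phase into a lower bound on the $D_{s1}(2460)$ coupling. Its
proof follows the idea of the variational bounds of Rosenberg, Spruch and
O'Malley~\cite{RSO}, but we have not found the inequality in the literature. The second is
a relation, Eq.~(\ref{scale}), which predicts the $S$-wave width of $B_{s1}(5830)$ from
charm data, with no wavefunction model and no fitted angle. The third is an estimate of the
mixing angles themselves. The first result is exact under the conditions of Sec.~III. The
second holds at leading order in the heavy quark expansion of two short-distance matrix
elements, and the third needs one further approximation.

Sec.~II contains the decay amplitudes. In Sec.~III we study the wavefunction of the bound
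state and prove the inequality. The mixing and its dependence on the heavy quark mass are
treated in Sec.~IV. Sec.~V gives the numerical results and our conclusions, and the
Appendix supplies a level-counting step of the proof.

\section{The decay amplitudes and hadronic matrix elements}

We write $H^*K$ for $D^*K$ or $B^*\bar K$. As in Ref.~\cite{Zhang}, a prime marks the
mainly $j=1/2$ state. Thus $D_{s1}'=D_{s1}(2460)$ has mass $M'$ and $D_{s1}=D_{s1}(2536)$
has mass $M$, and likewise for $B_{s1}'$ and $B_{s1}=B_{s1}(5830)$. The relativistic
center-of-mass momentum of $H^*K$ is $k$ at the energy $M$ and $i\gamma$ at the energy
$M'$. We define
\begin{equation}
\kappa^2=k^2+\gamma^2,\qquad \Delta=M-M',\qquad \mu=\frac{E_{H^*}E_K}{M},\qquad
\phi_0=\arctan\frac{k}{\gamma}.
\end{equation}

\subsection{The $S$-wave amplitude}

For $J^P=1^+$, the $S$ wave of $H^*K$ has $j=1/2$ and the $D$ wave has $j=3/2$. The mass
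operator is
\begin{equation}
{\cal M}={\cal M}_{1/2}\oplus{\cal M}_{3/2}+W ,
\end{equation}
where $W$ is the part of the chromomagnetic interaction that changes $j$. All other $1/m_Q$
terms stay in ${\cal M}_j$, so we use physical masses. We work to first order in $W$ and to
all orders in ${\cal M}_{1/2}$. The $j=1/2$ sector contains the $S$-wave continuum, any
number of quark model states, and closed channels such as $D_s^*\eta$.

We define $h$ by ${\cal M}_{1/2}=\sqrt{m_{H^*}^2+h}+\sqrt{m_K^2+h}$, so that its eigenvalue
$x$ is the squared momentum. In this section $R$ is a distance beyond which the mesons are
free, and there $h=-d^2/dr^2$ on the reduced radial wavefunction $u(r)$. Let $\Psi_x$ be the
real solution of $h\Psi=x\Psi$ with $u(R)=1$, and let $P(x)=u'(R)$. The bound state has
$P(-\gamma^2)=-\gamma$. We write the isoscalar phase shift at the energy $M$ as
$\delta=\pi-\phi$, so that $P(k^2)=-k\cot(\phi-kR)$.

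Two real matrix elements of the inner region enter the decay,
\begin{equation}\label{An}
A=\langle\Psi_{k^2}|W|P_1^{3/2}\rangle,\qquad
n=\langle\Psi_{k^2}|\Psi_{-\gamma^2}\rangle_{\rm in}.
\end{equation}
Here ``in'' includes all components except the $H^*K$ wave at $r>R$. Green's identity
$(x-x')\langle\Psi_x|\Psi_{x'}\rangle_{\rm in}=P(x')-P(x)$ gives
\begin{equation}\label{n}
n=\frac{k\cot(\phi-kR)-\gamma}{\kappa^2}.
\end{equation}
The energy-normalized standing wave is $\sqrt{2\mu/\pi k}\,\sin(kr+\delta)$ for $r>R$. The
golden rule therefore gives $\Gamma_S=|S|^2$ with
\begin{equation}\label{Samp}
S=e^{i\delta}\sqrt{\frac{4\mu}{k}}\,\sin(\phi-kR)\,A .
\end{equation}
By Eq.~(\ref{n}), $\sin^2(\phi-kR)=k^2/[k^2+(\gamma+n\kappa^2)^2]$. We obtain
\begin{equation}\label{GS}
\Gamma_S=\frac{4\mu k\,A^2}{\kappa^2F(n)},\qquad F(n)=1+2\gamma n+\kappa^2n^2 .
\end{equation}

The two charge modes have momenta $k_{\pm}=k\pm d$, where $k_+$ belongs to the charged
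kaon. For an isospin symmetric inner region, the outgoing waves with isospin $0$ and $1$
obey at $r=R$
\begin{equation}
(ik-P)u_0+id\,u_1\propto A,\qquad id\,u_0+(ik-k\cot\chi)u_1=0 .
\end{equation}
Here $\chi=kR+\delta_{I=1}$. The amplitudes of the two modes are proportional to
$(u_0\pm u_1)e^{-ik_\pm R}$. To first order in $d$ they equal the isoscalar amplitude at
the mean momentum, multiplied by
\begin{equation}\label{iso}
1\pm i\frac dk\left(e^{i\chi}\sin\chi-kR\right).
\end{equation}
The isovector interaction is weak~\cite{Liu}. For $R\leq0.7$ fm this factor changes the
phase by about $0.01$ and the modulus by about $2\%$ or less, and we drop it. We likewise
use the mean of the two binding momenta for $\gamma$. The width of one charge mode is then
\begin{equation}\label{GSc}
\Gamma_S^{\pm}=\frac{k_\pm G_0}{2k}\,\Gamma_S .
\end{equation}
The Gamow factor is $G_0=2\pi\zeta/(1-e^{-2\pi\zeta})$ with $\zeta=\alpha\mu/k_+$ for
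$B^{*+}K^-$, and $G_0=1$ for the other modes. We neglect the remaining Coulomb corrections,
which are at the level of a few percent.

\subsection{The $D$-wave amplitude and the relative phase}

Spin symmetry relates all $D$-wave decays of the $j=3/2$ doublet~\cite{IW}. With the
standard barrier factor~\cite{LT}, a mode with momentum $p$ has the width
\begin{equation}\label{GD}
\Gamma_D=\lambda\,c\,\frac{m_f}{m_i}\,\frac{G_2\,p^5}{1+(pR)^2/3+(pR)^4/9}.
\end{equation}
Here $m_i$ and $m_f$ are the heavy meson masses, $\lambda$ is common to the doublet, and
$c=1,\ 2/5,\ 3/5$ for $1^+\to1^-0^-$, $2^+\to0^-0^-$ and $2^+\to1^-0^-$. For two charged
mesons $G_2=G_0(1+\zeta^2)(1+\zeta^2/4)$, evaluated at $p$, and otherwise $G_2=1$.

If $D$-wave rescattering is neglected, Eq.~(\ref{Samp}) shows that the relative phase of the
two waves is $\phi$ modulo $\pi$~\cite{AS}. There are two corrections. One is the $D$-wave
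phase shift, of natural size $\delta_2\sim(kR)^5/45\lesssim10^{-3}$. The other has the
modulus $|\Gamma_S-\Gamma_D|\,\bar\varepsilon/\sqrt{\Gamma_S\Gamma_D}$, where
$\bar\varepsilon$ is the nonresonant $S$--$D$ mixing parameter; see Eq.~(14) of
Ref.~\cite{AS}. The measured widths make this at most $\bar\varepsilon$, and we estimate
$\bar\varepsilon\sim(\Lambda_{QCD}/m_c)\sqrt{\phi\,\delta_2}\lesssim0.01$. Including
Eq.~(\ref{iso}), we assign a theoretical error of $0.015$ to $\phi$.

\section{The wavefunction of the bound $1^+$ state}

The $H^*K$ component of the normalized bound state $|B\rangle$ has the tail
\begin{equation}
u_B(r)\to Ce^{-\gamma r},\qquad N\equiv\frac{C^2}{2\gamma}.
\end{equation}
At momentum $p$ the scattering amplitude has the pole $f\simeq-C^2/(p^2+\gamma^2)$. The
coupling $g$ is defined by $-8\pi\sqrt s\,f\simeq g^2/(s-M'^2)$. Since $dp^2/ds=\mu'/M'$ at
the pole,
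\begin{equation}\label{g}
g^2=\frac{16\pi M'^2\gamma}{\mu'}\,N ,
\end{equation}
where $\mu'$ is the value of $\mu$ at the energy $M'$. For forces of zero range $N$ is the
molecular probability. At finite range it can exceed one.

\subsection{The lower bound on the coupling}

In this section the mesons need not be free outside $R$. We put
\begin{equation}\label{L}
L=\frac{\pi+\phi-\phi_0}{k},
\end{equation}
which is $4.0$ fm for $D^*K$, and we assume the following.

(i) The operator $h$ is self-adjoint and bounded below. The $H^*K$ wave is free and
uncoupled beyond some distance smaller than $L$, and it is the only continuum open at
$x\leq k^2$.

(ii) The state $|B\rangle$, with $C>0$, is the only normalizable eigenstate with $x\leq k^2$,
and there is no resonance exactly at threshold. The phase shift, continued from
$\delta(0)=\pi$, equals $\pi-\phi$ at the momentum $k$, with $0<\phi<\pi/2$.

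(iii) There is no repulsion outside a core of radius $R$. Precisely, the direct $H^*K$
interaction $U$ satisfies $\langle w|U|w\rangle\leq0$ for every $w(r)$ that vanishes at
$r\leq R$, and $0\leq u_B(r)\leq Ce^{-\gamma r}$ for $r\geq R$.

The last condition holds whenever $u_B$ and its source $\sigma=-u_B''+\gamma^2u_B$ are
nonnegative outside the core, because
\begin{equation}
u_B(r)=Ce^{-\gamma r}-\frac1\gamma\int_r^\infty dr'\,\sinh\gamma(r'-r)\,\sigma(r').
\end{equation}
Thus (iii) allows an attractive potential together with couplings to quark model states
whose contribution to $\sigma$ is positive outside the core. The form of the interaction
inside the core is unrestricted.

{\it Under the conditions (i)--(iii), let $b=(\phi-\phi_0)/k$ and
$\max(0,b)\leq R<\phi/k$. Then}
\begin{equation}\label{bound}
N\;\geq\;\frac{e^{2\gamma R}}{1+2\gamma n},
\end{equation}
{\it with $n$ given by Eq.~(\ref{n}), and the bound is attained. If $0\leq R<b$, then}
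\begin{equation}\label{bound0}
N\;\geq\;\exp\left[\frac{2\gamma}{k}\left(\phi-\arctan\frac k\gamma\right)\right].
\end{equation}

The range of the attractive forces does not appear in these inequalities. For $R=0$ and
$k\to0$, with a scattering length of modulus $a\leq1/\gamma$, Eq.~(\ref{bound}) becomes
$\gamma a\leq2N/(1+N)$. This is Weinberg's relation~\cite{Weinberg}, now as an inequality
with no range correction.

\subsection{Proof of the bound}

We restrict the $H^*K$ wave to $r\leq L$, impose $u'(L)=-\gamma u(L)$, and call the
resulting operator $h_L$. The tail $e^{-\gamma r}$ satisfies this condition. So does
$\sin(kr-\phi)$, because $k\cot(kL-\phi)=-k\cot\phi_0=-\gamma$. Hence $-\gamma^2$ and $k^2$
are both eigenvalues of $h_L$. The Appendix shows that they are the lowest two. The
restriction $|B_L\rangle$ of the bound state has the squared norm $\nu=1-Ne^{-2\gamma L}$.
Every trial state $w$ therefore obeys
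\begin{equation}\label{minmax}
\langle w|h_L-k^2|w\rangle\geq-\frac{\kappa^2}{\nu}\,|\langle B_L|w\rangle|^2 .
\end{equation}

Let $\psi=\phi-kR$, $t=r-R$ and $T=L-R$. The range of $R$ implies $0<\psi\leq\phi_0$, and so
$kT=\pi+\psi-\phi_0\leq\pi$. We choose a trial state that has only an $H^*K$ component,
vanishes in the core, and equals
\begin{equation}\label{trial}
w(t)=\sin(kt-\psi)+\sin\psi\;e^{-\gamma t},\qquad 0\leq t\leq T .
\end{equation}
It satisfies
\begin{equation}\label{wprop}
w''+k^2w=\kappa^2\sin\psi\,e^{-\gamma t},\quad w(0)=0,\quad
w'(0)=n\kappa^2\sin\psi\geq0,\quad w'(T)=-\gamma w(T).
\end{equation}
Solving this initial value problem gives
\begin{equation}
w(t)=\frac{\kappa^2\sin\psi}{k}
\left[n\sin kt+\int_0^tdt'\,\sin k(t-t')\,e^{-\gamma t'}\right].
\end{equation}
Since $kT\leq\pi$, we have $w\geq0$, and $J=\int_0^Tw\,e^{-\gamma t}dt$ is positive.

For the left side of Eq.~(\ref{minmax}) we use the first part of (iii) and integrate by
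parts with Eq.~(\ref{wprop}),
\begin{equation}
\langle w|h_L-k^2|w\rangle\leq\int_0^T(w'^2-k^2w^2)\,dt+\gamma w(T)^2=-\kappa^2J\sin\psi .
\end{equation}
For the right side, $w\geq0$ and the second part of (iii) give
$0\leq\langle B_L|w\rangle\leq Ce^{-\gamma R}J$. Therefore
\begin{equation}\label{step}
\nu\sin\psi\leq2\gamma Ne^{-2\gamma R}J .
\end{equation}
The Wronskian of the two terms of Eq.~(\ref{trial}) vanishes at $t=T$, so that
$\kappa^2\int_0^T\sin(kt-\psi)e^{-\gamma t}dt=k\cos\psi-\gamma\sin\psi$. This gives
\begin{equation}
J=\sin\psi\left[n+\frac{1-e^{-2\gamma T}}{2\gamma}\right].
\end{equation}
Equation~(\ref{step}) now reads
\begin{equation}
1-Ne^{-2\gamma L}\leq Ne^{-2\gamma R}(1+2\gamma n)-Ne^{-2\gamma L}.
\end{equation}
The terms with $L$ cancel, and Eq.~(\ref{bound}) follows. If (iii) holds for some $R<b$, it
also holds for $R=b$, where $n=0$. This proves Eq.~(\ref{bound0}).

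\subsection{The wavefunction that attains the bound}

Let the mesons be free outside $R$, and let the inner region consist of one level with the
amplitude $\sqrt n\,u(R)$. This is the one-level model of $R$-matrix theory, with
\begin{equation}\label{onelevel}
P(x)=-\gamma-n(x+\gamma^2).
\end{equation}
A bound state at $x=-q^2$ requires $(q-\gamma)[1+n(q+\gamma)]=0$, so there is exactly one.
The phase shift is $\delta(p)=\pi-pR-\arctan[p/(\gamma+np^2+n\gamma^2)]$, which equals
$\pi-\phi$ at $p=k$. The normalization is $u_B(R)^2(n+1/2\gamma)=1$, which gives equality
in Eq.~(\ref{bound}).

The bound is also nearly attained by an ordinary potential. Take a square well of unit
radius in which the bound state has the inner momentum $2$. Then $\gamma=0.915$ and
$N=2.69$. At $k=0.78$ the phase is $\phi=1.116$, and Eq.~(\ref{bound0}) gives $N\geq2.62$.

\section{The mixing of the $j=1/2$ and $j=3/2$ states}

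We return to free mesons outside $R$. The quantities $k$, $\gamma$ and $\mu$ differ between
charm and bottom, and the first two are very sensitive to the position of the threshold. We
take them from the masses, and apply heavy quark flavor symmetry only to the inner matrix
elements of Eq.~(\ref{An}). At leading order $n$ does not depend on the heavy quark, and $A$
is proportional to the chromomagnetic coefficient, as in Ref.~\cite{FM}:
\begin{equation}\label{HQ}
n_b=n_c,\qquad A_b=\rho A_c .
\end{equation}
The matrix elements are needed at nearly the same energy above the bound state, since
$\Delta_c=76$ MeV and $\Delta_b=82$ MeV. The same operator produces the hyperfine
splittings, which fix $\rho$:
\begin{equation}
\frac{m_{B_s^*}-m_{B_s}}{m_{D_s^*}-m_{D_s}}=0.337,\qquad
\frac{m_{B_{s2}^*}-m_{B_{s1}}}{m_{D_{s2}^*}-m_{D_{s1}}}=0.330 .
\end{equation}
We use $\rho=0.335$. The unknown $A$ cancels between the two flavors in Eqs.~(\ref{GS}) and
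(\ref{GSc}), and we obtain
\begin{equation}\label{scale}
\frac{\Gamma_S^\pm(B_{s1})}{\Gamma_S^+(D_{s1})}
=\rho^2\,\frac{\mu_b}{\mu_c}\,\frac{(k_\pm G_0)_b}{(k_+)_c}\,Y(n),\qquad
Y(n)=\frac{\kappa_c^2F_c(n)}{\kappa_b^2F_b(n)} .
\end{equation}
The inner dynamics and the radius enter only through $Y(n)$, which we bound for all
$n\geq0$ in Sec.~V. Equation~(\ref{n}) also predicts the strong phase,
\begin{equation}\label{phib}
\phi_b=k_bR+\arctan\frac{k_b}{\gamma_b+n\kappa_b^2}.
\end{equation}

These predictions contain no mixing angle. To compare with earlier work, we define
$\theta_1$ as the amplitude of $|P_1^{3/2}\rangle$ in the physical bound state, so that
$|\theta_1|=|\langle B|W|P_1^{3/2}\rangle|/\Delta$. To evaluate it we make the one-level
approximation (\ref{onelevel}), in which the inner wavefunction has the same shape at $M'$
and $M$. Then $\langle B|W|P_1^{3/2}\rangle=A\,u_B(R)$, and Eq.~(\ref{GS}) becomes
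\begin{equation}\label{theta}
\Gamma_S=\theta_1^2\,\frac{2\mu\Delta^2}{\kappa^2}\,\frac k\gamma\,\frac{1+2\gamma n}{F(n)} .
\end{equation}
In the nonrelativistic limit with $n=0$ this is simply $\Gamma_S=\theta_1^2\Delta k/\gamma$.
It reflects the relation between bound and scattering wavefunctions of F\"aldt and
Wilkin~\cite{FW}. The coupling of the $j=1/2$ state, a free parameter in Ref.~\cite{YG}, is
here fixed by $\gamma$ and $\phi$.

\section{Numerical results and discussions}

All numbers below follow by substitution in the closed formulas above. The meson masses in
MeV are $m_{D^{*0}}=2006.85$, $m_{D^{*+}}=2010.26$, $m_{K^+}=493.68$, $m_{K^0}=497.61$,
$m_{B^+}=5279.41$, $m_{B^0}=5279.72$, $m_{B^{*+}}=5324.69$ and
$m_{B^{*0}}=5325.19$~\cite{PDG,CMSstar}. The $B_{s1}$ lies $10.46$ MeV above the $B^{*+}K^-$
threshold, and the $B_{s2}^*$ lies $66.96$ MeV above the $B^+K^-$
threshold~\cite{LHCbB,CMS}. For the unobserved $B_{s1}'$ we take $5747\pm4$ MeV. This is
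the value of Ref.~\cite{NZ} with a doubled error, and it agrees with
$m_{B_{s0}^*}+\rho(m_{D_{s1}'}-m_{D_{s0}^*})=5746.4$ MeV. Table~\ref{kin} lists the
resulting kinematics.

\begin{table}[htbp]
\caption{\label{kin}Kinematic quantities in MeV ($\kappa^2$ in MeV$^2$).}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline\hline
 &$M$&$M'$&$k_+$&$k_-$&$k$&$\gamma$&$\kappa^2$&$\mu$\\
\hline
charm &2535.11&2459.5&167.4&148.7&158.1&185.5&59410&413.5\\
bottom&5828.83&5747&97.6&74.3&86.0&250.1&69920&459.6\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\subsection{$D_{s1}'$ and $D_{s1}$}

Belle found the phase $0.76\pm0.03\pm0.01$~\cite{Belle}, and LHCb found
$0.70\pm0.09\pm0.04$~\cite{LHCbD}. With the theoretical error of Sec.~II, their average is
\begin{equation}
\phi=0.754\pm0.030\pm0.015 .
\end{equation}
The angular distributions determine $\delta$ only up to its sign and modulo $\pi$. We choose
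the branch $\delta=\pi-\phi$, as required by (ii). It corresponds to one bound state with a
falling phase shift, which is the behavior found on the lattice~\cite{Lang,Bali}.
Table~\ref{kin} gives $\phi_0=0.706$ and $b=0.06$ fm, and Eq.~(\ref{g}) gives
$g=12.29\sqrt N$ GeV. The bounds are shown in Table~\ref{Ds}.

\begin{table}[htbp]
\caption{\label{Ds}Lower bounds on the coupling of $D_{s1}(2460)$ to $D^*K$, with errors
from $\phi$. The bounds in the first column also hold for $R=0$. The last row is the
one-level estimate of Eq.~(\ref{theta}), whose error from $\Gamma_S$ is $10\%$.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$R$ (fm)&0.06&0.3&0.5&0.7\\
\hline
$2\gamma n$&0&0.591&1.517&3.885\\
$N_{\min}$&$1.12\pm0.09$&$1.11\pm0.10$&$1.02\pm0.11$&$0.76\pm0.14$\\
$g_{\min}$ (GeV)&$13.0\pm0.5$&$12.9\pm0.6$&$12.4\pm0.7$&$10.7\pm1.0$\\
\hline
$|\theta_1|$&$4.2^\circ$&$4.4^\circ$&$5.0^\circ$&$6.4^\circ$\\
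\hline\hline
\end{tabular}
\end{center}
\end{table}

The bound changes little for cores up to $0.5$ fm. It is compatible with the lattice value
of $12.6$ GeV~\cite{MT}, although its numerical inputs are purely experimental. A coupling
of $10$ GeV means $N=0.66$. By Eq.~(\ref{bound}) it would require $\phi\leq0.53$, $0.58$
and $0.64$ for $R=0$, $0.3$ and $0.5$ fm. These limits lie about $6$, $5$ and $3$ standard
deviations below the measured phase. Under (i)--(iii), such a coupling therefore needs a
core larger than $0.5$ fm. If the mesons are free outside $R$, the probability of finding
them there is $Ne^{-2\gamma R}\geq1/(1+2\gamma n)$, which is $0.40\pm0.04$ for $R=0.5$ fm.

Next we extract the partial widths, in the same way as Refs.~\cite{AS,YG}. Belle measured
$|D/S|=0.63\pm0.07$ in $D^{*+}K^0$. Multiplied by $(k_+/k_-)^2$, this is $0.80\pm0.09$ in
$D^{*0}K^+$, where LHCb measured $0.90\pm0.13$. The average gives an $S$-wave fraction of
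$0.591\pm0.044$. With the branching fraction $(35.9\pm5.9)\%$ of $D^{*0}K^+$~\cite{BES},
we get
\begin{equation}\label{input}
\Gamma_S^+(D_{s1})=195\pm37\ {\rm keV},\qquad \Gamma_D^+(D_{s1})=135\pm28\ {\rm keV}.
\end{equation}
The sum over the charge modes is $\Gamma_S=0.37\pm0.07$ MeV. Equation~(\ref{theta}) then
gives the last row of Table~\ref{Ds}, that is $|\theta_1|\approx4^\circ$--$7^\circ$, in place
of the upper limits of Ref.~\cite{YG}.

The $D$-wave width tests Eq.~(\ref{GD}). When normalized to
$D_{s2}^*\to D^0K^+$~\cite{BES,PDG}, that formula gives $\Gamma_D^+=0.15$ MeV for $R=0$ and
$0.22$ MeV for $R=0.5$ fm, with a $15\%$ error. The first value agrees with
Eq.~(\ref{input}). The second differs by about $25\%$ in the amplitude, which is the size
of a $1/m_c$ correction.

\subsection{$B_{s1}'$ and $B_{s1}$}

We first bound $Y(n)$. Since $\gamma_b>\gamma_c$ and $\kappa_b>\kappa_c$, we have
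$F_c\leq F_b$ for $n\geq0$. In the other direction, with $n$ in MeV$^{-1}$,
\begin{equation}
F_c-0.819F_b=0.181-38.7\,n+2146\,n^2
\end{equation}
has a negative discriminant and is therefore positive. With
$\kappa_c^2/\kappa_b^2=0.850$ we find
\begin{equation}\label{Y}
0.69\leq Y(n)\leq0.85\qquad\mbox{for all } n\geq0 .
\end{equation}
Given Eq.~(\ref{HQ}), the inner dynamics can thus change the $S$-wave width by only
$\pm10\%$. With $G_0=1.112$, Eqs.~(\ref{scale}) and (\ref{input}) give
\begin{equation}
\Gamma_S(B^{*+}K^-)=15.8\,Y\ {\rm keV},\qquad \Gamma_S(B^{*0}\bar K^0)=10.8\,Y\ {\rm keV}.
\end{equation}

For the $D$ wave we fix $\lambda$ from $\Gamma(B_{s2}^*)=1.49\pm0.27$ MeV~\cite{PDG}. We
assume that this width is saturated by $B^+K^-$, $B^0\bar K^0$, $B^{*+}K^-$ and
$B^{*0}\bar K^0$, whose momenta are $252.7$, $245.0$, $141.2$ and $126.2$ MeV. As a check,
Eq.~(\ref{GD}) gives $0.085$--$0.104$ for the ratio of $B_{s2}^*\to B^{*+}K^-$ to
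$B_{s2}^*\to B^+K^-$, and the measured value is $0.093\pm0.018$~\cite{LHCbB}. The results
for $B_{s1}$ are shown in Table~\ref{Bs}.

\begin{table}[htbp]
\caption{\label{Bs}Central values of the partial widths of $B_{s1}(5830)$ in keV, of the
strong phase, and of the one-level estimate of the mixing angle.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$R$ (fm)&0.06&0.3&0.5&0.7\\
\hline
$Y$&0.850&0.750&0.708&0.697\\
$\Gamma_S(B^{*+}K^-)$&13.4&11.8&11.2&11.0\\
$\Gamma_S(B^{*0}\bar K^0)$&9.2&8.1&7.6&7.5\\
$\Gamma_D(B^{*+}K^-)$&17.7&18.4&19.8&22.3\\
$\Gamma_D(B^{*0}\bar K^0)$&4.1&4.2&4.6&5.2\\
\hline
$\Gamma(B^*\bar K)$&44&43&43&46\\
$\phi_b$ (rad)&0.36&0.36&0.38&0.39\\
$|\theta_1|$&$1.5^\circ$&$1.5^\circ$&$1.6^\circ$&$2.1^\circ$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The input data give errors of $20\%$ in $\Gamma_S$ and $18\%$ in $\Gamma_D$. The corrections
to Eq.~(\ref{HQ}) are of order $\Lambda_{QCD}(1/m_c-1/m_b)$, and we assign $20\%$ to the
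$S$-wave amplitude. Those to Eq.~(\ref{GD}) are of order $\Lambda_{QCD}/m_b$, and we assign
$10\%$ to the $D$-wave amplitude. These two errors are power-counting estimates and are not
bounds. Our result is
\begin{equation}\label{main}
\Gamma(B_{s1}(5830)\to B^*\bar K)=44\pm6\,({\rm data})\pm2\,(R)\pm9\,(1/m_Q)\ {\rm keV}.
\end{equation}
Table~\ref{comp} compares it with earlier work. It lies at the lower end of the tenfold
range of Ref.~\cite{Zhang}, and a factor of nine below the value selected there. That value
would need $A_b/A_c\approx1.45$, which is a stronger breaking of spin symmetry for bottom
than for charm. Even if our $S$-wave amplitude were too small by a factor of two, the width
would be only about $100$ keV.

\begin{table}[htbp]
\caption{\label{comp}The width of $B_{s1}(5830)\to B^*\bar K$ in keV. The last entry is the
measured total width.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
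\hline\hline
This work&\cite{Zhang}, range&\cite{Zhang}, selected&\cite{Luo}&\cite{ZZ}&
\cite{Col}, $D$ wave&\cite{PDG}\\
\hline
$44\pm11$&$40$--$412$&412&98&$400$--$1000$&$\sim20$&$500\pm300\pm300$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Such a small width is difficult to resolve, but there are three indirect tests. The first is
the angular distribution. We predict the strong phase $\phi_b\approx0.37$, with Coulomb
corrections of up to $0.05$. Since $\rho>0$, the real part of $D/S$ is positive, as it is for
charm in the convention of Ref.~\cite{Belle}. The fraction of longitudinally polarized
$B^{*+}$ is then
\begin{equation}
f_L=\frac{|S-\sqrt2D|^2}{3(|S|^2+|D|^2)}=0.12^{+0.07}_{-0.06},
\end{equation}
while a pure $D$ wave gives $2/3$ and a pure $S$ wave gives $1/3$.

The second test is the ratio of the charge modes,
\begin{equation}
\frac{\Gamma(B^{*0}\bar K^0)}{\Gamma(B^{*+}K^-)}=0.40\pm0.06 .
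\end{equation}
The CMS result for $K_S^0$~\cite{CMS} corresponds to $0.98\pm0.28$, which is two standard
deviations higher. As noted in Ref.~\cite{AS}, its central value exceeds even that of a pure
$S$ wave, which is $0.68$ here. A better measurement is needed.

The third test uses the production rates. LHCb measured $0.232\pm0.019$ for the rate of
$B_{s1}\to B^{*+}K^-$ relative to $B_{s2}^*\to B^+K^-$~\cite{LHCbB}. Suppose that the two
states are produced in the spin-counting ratio $3:5$. Equation~(\ref{GD}) gives
${\cal B}(B_{s2}^*\to B^+K^-)\approx0.51$, so that ${\cal B}(B_{s1}\to B^{*+}K^-)\approx0.20$.
Our width then implies a total width near $0.16$ MeV, with about $0.11$ MeV in other modes.
This is a reasonable size for the radiative and two-pion decays, since quark models give
$27$--$57$ keV for $B_s\gamma$ alone (see the compilation in Ref.~\cite{Aliev}). A
$B^*\bar K$ width of $412$ keV would require more than $0.8$ MeV in these modes.

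In conclusion, the strong decay of $B_{s1}(5830)$ can be predicted without choosing a mixing
angle. The $D_{s1}(2536)$ and $B_{s2}^*$ data give
$\Gamma(B_{s1}(5830)\to B^*\bar K)=44\pm11$ keV, and the largest uncertainty is the estimated
$1/m_c$ correction to one matrix element. We have also proved a sharp inequality between the
coupling of a bound state and one phase shift. Under (i)--(iii) it gives
$g_{D_{s1}(2460)D^*K}\geq12.4\pm0.7$ GeV for any core up to $0.5$ fm. We have not
recalculated the nonstrange widths or the isospin-violating widths of $D_{s1}'$ and
$B_{s1}'$, which Ref.~\cite{Zhang} found to be much less sensitive to the angle.

\appendix
\section{The two lowest levels of $h_L$}

We show that (i) and (ii) make $-\gamma^2$ and $k^2$ the lowest two eigenvalues of $h_L$.
By (i), the spectrum of $h_L$ is discrete for $x\leq k^2$. An eigenvector with $u(L)=0$ would
also have $u'(L)=0$. It would extend by zero to an eigenvector of $h$ without a tail, which
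(ii) excludes. Hence every eigenvalue $x\leq k^2$ is simple and is a pole of the Green
function
\begin{equation}
m(x)=\langle r=L|(h_L-x)^{-1}|r=L\rangle .
\end{equation}
By its spectral representation, $m(x)$ is real and strictly increasing between its poles.
The vector $(h_L-x)^{-1}|r=L\rangle$ solves the wave equation for $r<L$, with $u(L)=m$ and
$u'(L)+\gamma u(L)=1$. Its logarithmic derivative at $L$ is $P_L=1/m-\gamma$, which is
strictly decreasing between its own poles. We can therefore define a continuous and strictly
increasing angle $\omega(x)$ by
\begin{equation}
\gamma\cot\omega(x)=P_L(x),\qquad \omega(-\gamma^2)=\frac{3\pi}{4}.
\end{equation}
The eigenvalues of $h_L$ are the points where $\omega=3\pi/4$ modulo $\pi$.

For $x<0$ we define $\beta(x)\in(\pi/2,\pi)$ by $\gamma\cot\beta=-\sqrt{-x}$. This function
is decreasing, and $\beta(-\gamma^2)=3\pi/4$. The bound states of $h$ are the points where
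$\omega-\beta$ is a multiple of $\pi$. The difference $\omega-\beta$ is increasing and
vanishes at $-\gamma^2$, and there is no other bound state. Hence $|\omega-\beta|<\pi$ for
all $x<0$. It follows that $-\pi/4<\omega<3\pi/4$ for $x<-\gamma^2$, so $-\gamma^2$ is the
lowest eigenvalue. It also follows that $3\pi/4<\omega(0)\leq3\pi/2$. Equality would mean
$P_L(0)=0$, a resonance at threshold, which is excluded.

For $x=p^2>0$ we have
\begin{equation}
\gamma\cot\omega=p\cot\Theta,\qquad \Theta(p)=pL+\delta(p).
\end{equation}
The two cotangents have the same sign, zeros and poles, so $\omega-\Theta$ is never an odd
multiple of $\pi/2$. As $p\to0$ we have $\Theta\to\pi$, and therefore
$|\omega-\Theta|<\pi/2$. By continuity this holds for all $p\leq k$. At $p=k$,
Eq.~(\ref{L}) gives $\Theta=2\pi-\phi_0$, while $\omega=3\pi/4$ modulo $\pi$. Thus
$\omega(k^2)=7\pi/4$. Since $\omega$ is strictly increasing, there is no eigenvalue between
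$-\gamma^2$ and $k^2$.

\begin{thebibliography}{99}

\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{Belle} V. Balagura {\it et al.} (Belle Collaboration), Phys. Rev. D {\bf 77}, 032001 (2008), arXiv:0709.4184.
\bibitem{LHCbD} R. Aaij {\it et al.} (LHCb Collaboration), JHEP {\bf 10}, 106 (2023), arXiv:2308.00587.
\bibitem{BES} M. Ablikim {\it et al.} (BESIII Collaboration), Phys. Rev. Lett. {\bf 133}, 171903 (2024), arXiv:2407.07651.
\bibitem{LHCbB} R. Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett. {\bf 110}, 151803 (2013), arXiv:1211.5994.
\bibitem{CMS} A. M. Sirunyan {\it et al.} (CMS Collaboration), Eur. Phys. J. C {\bf 78}, 939 (2018), arXiv:1809.03578.
\bibitem{Bs0} R. Aaij {\it et al.} (LHCb Collaboration), arXiv:2609.25178.
\bibitem{NZ} M. A. Nowak and I. Zahed, arXiv:2608.07268.
\bibitem{IW} N. Isgur and M. B. Wise, Phys. Rev. Lett. {\bf 66}, 1130 (1991);
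M. Lu, M. B. Wise and N. Isgur, Phys. Rev. D {\bf 45}, 1553 (1992).
\bibitem{FM} A. F. Falk and T. Mehen, Phys. Rev. D {\bf 53}, 231 (1996).
\bibitem{Zhang} Y. Zhang, Z.-H. Wang, T.-H. Wang, Y. Jiang, Q. Li and G.-L. Wang, arXiv:1803.06822.
\bibitem{Luo} Z.-G. Luo, X.-L. Chen and X. Liu, Phys. Rev. D {\bf 79}, 074020 (2009), arXiv:0901.0505.
\bibitem{ZZ} X.-H. Zhong and Q. Zhao, Phys. Rev. D {\bf 78}, 014029 (2008), arXiv:0803.2102.
\bibitem{Col} P. Colangelo, F. De Fazio, F. Giannuzzi and S. Nicotri, Phys. Rev. D {\bf 86}, 054024 (2012).
\bibitem{OBM} I. V. Obraztsov, A. E. Bondar and A. I. Milstein, arXiv:2601.22598.
\bibitem{Yang} Z. Yang, G.-J. Wang, J.-J. Wu, M. Oka and S.-L. Zhu, Phys. Rev. Lett. {\bf 128}, 112001 (2022).
\bibitem{YG} X. Yu and C.-Q. Geng, arXiv:2606.04962.
\bibitem{AS} N. N. Achasov and G. N. Shestakov, arXiv:2411.00377.
\bibitem{Watson} K. M. Watson, Phys. Rev. {\bf 88}, 1163 (1952).
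\bibitem{Lang} C. B. Lang, L. Leskovec, D. Mohler, S. Prelovsek and R. M. Woloshyn, Phys. Rev. D {\bf 90}, 034510 (2014), arXiv:1403.8103.
\bibitem{MT} A. Mart\'inez Torres, E. Oset, S. Prelovsek and A. Ramos, JHEP {\bf 05}, 153 (2015), arXiv:1412.1706.
\bibitem{Bali} G. S. Bali, S. Collins, A. Cox and A. Sch\"afer, Phys. Rev. D {\bf 96}, 074501 (2017), arXiv:1706.01247.
\bibitem{GM} F. Guyton and S. Meinel, arXiv:2609.11026.
\bibitem{Weinberg} S. Weinberg, Phys. Rev. {\bf 137}, B672 (1965).
\bibitem{LGPW} Y. Li, F.-K. Guo, J.-Y. Pang and J.-J. Wu, arXiv:2110.02766;
T. Kinugawa and T. Hyodo, arXiv:2112.00249.
\bibitem{Wigner} E. P. Wigner, Phys. Rev. {\bf 98}, 145 (1955).
\bibitem{LT} A. M. Lane and R. G. Thomas, Rev. Mod. Phys. {\bf 30}, 257 (1958).
\bibitem{RSO} L. Rosenberg, L. Spruch and T. F. O'Malley, Phys. Rev. {\bf 118}, 184 (1960);
L. Rosenberg and L. Spruch, Phys. Rev. {\bf 120}, 474 (1960).
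\bibitem{Liu} L. Liu, K. Orginos, F.-K. Guo, C. Hanhart and U.-G. Mei{\ss}ner, Phys. Rev. D {\bf 87}, 014508 (2013), arXiv:1208.4535.
\bibitem{FW} G. F\"aldt and C. Wilkin, Phys. Scripta {\bf 56}, 566 (1997).
\bibitem{CMSstar} CMS Collaboration, arXiv:2508.05820.
\bibitem{Aliev} T. M. Aliev, S. Bilmis and M. Savci, arXiv:2608.25843.

\end{thebibliography}

\end{document}
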